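# A short proof of the endpoint Sobolev bound for fractional maximal functions on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** González-Riquelme proved that the gradient of the uncentered fractional maximal function defines a bounded and continuous map from polar functions in $W^{1,1}(\mathbb S^d)$ to $L^{d/(d-\beta)}(\mathbb S^d)$. We give a short proof of both statements. The main step is one application of the Poincaré inequality to a concave power of the function, followed by Tonelli's theorem and a geometric series. The proof needs no symmetry of the function, covers the centered operator, and also works in $\mathbb R^d$.

## 1. Introduction

Throughout, $d\ge1$, $0<\beta<d$ and $q=d/(d-\beta)$. Constants in $\lesssim$ and $\simeq$ depend only on $d$ and $\beta$. We write $B(z,r)$ for the closed geodesic ball in $\mathbb S^d$ of radius $r\in(0,\pi]$, $|E|$ for surface measure, and $\langle u\rangle_E$ for the average of $u$ over $E$. Define
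$$
Mf(x)=\sup\bigl\{r^\beta\langle |f|\rangle_{B(z,r)}:\ B(z,r)\text{ is admissible at }x\bigr\}.
$$
For the uncentered operator, *admissible at $x$* means $x\in B(z,r)$. For the centered operator it means $z=x$. We treat both at once.

**Theorem.** *Let $M$ be the centered or the uncentered operator.*

**(a)** *For every $f\in W^{1,1}(\mathbb S^d)$, the function $Mf$ is weakly differentiable and*
$$\|\nabla Mf\|_q\lesssim\|\nabla f\|_1 .$$

**(b)** *The map $f\mapsto\nabla Mf$ is continuous from $W^{1,1}(\mathbb S^d)$ to $L^q(\mathbb S^d)$.*

### Previous results

For the uncentered operator and *polar* $f$, meaning that $f$ depends only on the distance to a pole, (a) is the main theorem of González-Riquelme [6, Theorem 1]. Continuity of $f\mapsto|\nabla Mf|$ on that class is [6, Theorem 2]. I know of no other proof on the sphere. That proof adapts the radial argument of Luiro and Madrid [11]. It reduces to one dimension for small balls far from the poles. Near the poles it distinguishes two positions of the ball and uses the spherical estimates of Carneiro and González-Riquelme [2].

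In $\mathbb R^d$, Carneiro and Madrid [3] proved (a) for $\beta\ge1$, and for the uncentered operator when $d=1$. Weigt [12] proved it in full. His proof uses a Vitali argument, a reduction to dyadic cubes, the coarea formula, the relative isoperimetric inequality, and a key estimate from his work on the dyadic maximal function [13]. Beltran, González-Riquelme, Madrid and Weigt [1] deduced Euclidean continuity from a local form of his theorem.

For the different problem $\beta=0$ in $\mathbb R^d$, see the recent preprint of Long [9], which builds on a planar argument due to OpenAI. Our method requires $\beta>0$.

### What is new

The new step is the weighted inequality in Lemma 2. Suppose that the supremum at $x$ is attained on a ball of radius $r$ on which $f\ge0$ has average $a$. The task is to bound the integral of $a/r$ in $x$.

It is known [1, §2] that $a/r$ is controlled by the average of $|\nabla f|$ over a slightly larger ball. This cannot be integrated directly, because one point can lie in such balls at unboundedly many scales. The radial and polar proofs [11, 6] restrict the average to the set $\{a/2\le f\le2a\}$. That restriction fails in general, for instance near a pole, because the mass of $f$ can sit in a tall thin spike.

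Lemma 2 keeps all heights $f\gtrsim a$ but gives them the weight $(a/f)^{1/(d+1)}$. This holds without symmetry, and the weight makes the sum over scales geometric. As a result we need no analysis near the poles, covering lemma, dyadic cubes, coarea formula or isoperimetric inequality.

Part (a) also answers Question 4 of [6]. Part (b) makes the conditional result of [6] for the centered operator on the sphere unconditional.

The other ideas are known, and we prove what we use. Lemma 1 combines Luiro's derivative formula [10] (see also [7], and [2] for the sphere) with the inequality of Kinnunen and Saksman [8]. The comparison of radii in Lemma 3 is from [11], and is also used in [6, 12]. Truncating the radii to prove continuity follows [1].

## 2. Preliminaries

We use basic facts about Sobolev functions [4]: density of smooth functions, the chain rule, Rademacher's theorem, and the vanishing of the gradient almost everywhere on a level set.

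The volume $V(r)=|B(z,r)|=c_d\int_0^r\sin^{d-1}t\,dt$ satisfies $V(r)\simeq r^d$ and $V'(r)\lesssim r^{d-1}$ on $(0,\pi]$. Fix
$$
p=1+\frac1d,\qquad \theta=1-\frac1p=\frac1{d+1},\qquad \varepsilon=\frac{1-2^{-\beta}}2 .
$$

For a ball $D$ of radius $s\le1$ and $w\in W^{1,1}(D)$, we have the Poincaré inequality
$$
\bigl\langle|w-\langle w\rangle_D|^p\bigr\rangle_D^{1/p}\lesssim s\,\langle|\nabla w|\rangle_D. \tag{1}
$$
This is the elementary subcritical case. On a Euclidean ball it follows from the estimate
$$|w(x)-\langle w\rangle_D|\le C_d\int_D|\nabla w(y)|\,|x-y|^{1-d}\,dy$$
of [5, Lemma 7.16] and Minkowski's inequality, because $(d-1)p<d$. It transfers to spherical balls of radius at most $1$ by the exponential map, which is uniformly bi-Lipschitz there. The change of mean is harmless, since $\|w-\langle w\rangle_D\|_{L^p(D)}\le2\|w-c\|_{L^p(D)}$ for every constant $c$.

For $0<\delta<1$, define $M^\delta$ like $M$, but with radii restricted to $[\delta,\pi]$. The function $(z,r)\mapsto r^\beta\langle|f|\rangle_{B(z,r)}$ is continuous, so by compactness the supremum defining $M^\delta f(x)$ is attained. We call a ball that attains it *optimal at $x$*.

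**Lemma 1.** *Let $0\le f\in W^{1,1}(\mathbb S^d)$. Then $g=M^\delta f$ is Lipschitz. Suppose that $g$ is differentiable at $x$ and that $B=B(z,r)$ is optimal at $x$. For a unit tangent vector $v$ at $x$, put $Ay=(y\cdot x)v-(y\cdot v)x$. Then*
$$
\nabla g(x)\cdot v=\frac{r^\beta}{V(r)}\int_B\nabla f(y)\cdot Ay\,dy. \tag{2}
$$
*Moreover,*
$$
|\nabla g(x)|\lesssim r^{\beta-d}\int_B|\nabla f|,
\qquad\text{and, if } r<\pi,\qquad
|\nabla g(x)|\lesssim r^{\beta-1}\langle f\rangle_B. \tag{3}
$$

*Proof.* At first let $x$ be any point, with $B$, $v$ and $A$ as above. The map $R_t=e^{tA}$ is the rotation by the angle $t$ in the plane of $x$ and $v$. Since $|Ay|\le1$ on the sphere, it moves each point a distance at most $|t|$. The ball $R_tB$ is admissible at $R_tx$, so
$$
g(R_tx)\ge\varphi(t):=r^\beta\langle f\rangle_{R_tB},\qquad g(x)=\varphi(0).
$$
The function $\varphi$ is $C^1$, with
$$\varphi'(t)=\frac{r^\beta}{V(r)}\int_{R_tB}\nabla f(y)\cdot Ay\,dy .$$
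This is clear for smooth $f$ and follows in general by density.

Hence $g(R_tx)\ge g(x)-C\delta^{\beta-d}\|\nabla f\|_1|t|$. As $x$, $v$ and $t$ are arbitrary, $g$ is Lipschitz. If $g$ is differentiable at $x$, then $g(R_tx)-\varphi(t)$ has derivative zero at its minimum $t=0$. This gives (2) and the first bound in (3).

For $0<t<\pi-r$, the ball $B(R_tz,r+t)$ is admissible at $R_tx$ and contains $B$. Therefore $g(R_tx)\ge g(x)V(r)/V(r+t)$. Differentiating at $t=0^+$ gives
$$-\nabla g(x)\cdot v\le g(x)\frac{V'(r)}{V(r)}\lesssim \frac{g(x)}r$$
for every $v$, which is the second bound in (3). ∎

## 3. The main estimate

In this section $0\le f\in W^{1,1}(\mathbb S^d)$ is not zero almost everywhere, and $g=M^\delta f$. Then $g\ge\pi^\beta\langle f\rangle_{\mathbb S^d}>0$. No constant below depends on $\delta$.

The triples $(x,z,r)$ for which $B(z,r)$ is optimal at $x$ form a compact set. So there is a largest optimal radius $r(x)$, and it is upper semicontinuous in $x$. Let $B_x$ be an optimal ball of that radius, and put
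$$
a(x)=\langle f\rangle_{B_x}=\frac{g(x)}{r(x)^\beta}>0,\qquad U=\{x:r(x)\le\tfrac12\}.
$$
The functions $r$ and $a$ are Borel and do not depend on the choice of $B_x$. For $x\in U$, let $D_x=B(x,2r(x))$. This ball contains $B_x$ and is admissible at $x$.

**Lemma 2.** *For every $x\in U$,*
$$
\frac{a(x)}{r(x)}\lesssim\frac1{r(x)^d}\int_{D_x\cap\{f>\varepsilon a(x)\}}\Bigl(\frac{a(x)}{f(y)}\Bigr)^{\theta}|\nabla f(y)|\,dy .
$$

*Proof.* Drop $x$ from the notation. Optimality of $B$ gives $(2r)^\beta\langle f\rangle_D\le r^\beta a$, that is, $\langle f/a\rangle_D\le2^{-\beta}=1-2\varepsilon$. Set
$$
w=\max(f/a,\varepsilon)^{1/p}.
$$
This is a Lipschitz function of $f$, so $w\in W^{1,1}$. Since $f/a\le w^p\le f/a+\varepsilon$, we have
$$
\langle w^p\rangle_B^{1/p}\ge1,\qquad \langle w\rangle_D\le\langle w^p\rangle_D^{1/p}\le(1-\varepsilon)^{1/p}.
$$
Apply the triangle inequality in $L^p(B)$. Then use $B\subset D$, $|B|\simeq|D|$ and (1) to get
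$$
0<1-(1-\varepsilon)^{1/p}\le\bigl\langle|w-\langle w\rangle_D|^p\bigr\rangle_B^{1/p}\lesssim r^{1-d}\int_D|\nabla w| .
$$
By the chain rule,
$$|\nabla w|=\frac1{pa}\Bigl(\frac af\Bigr)^\theta|\nabla f|\,\mathbf 1_{\{f>\varepsilon a\}}\quad\text{a.e.}$$
Multiplying by $a/r$ proves the lemma. ∎

**Lemma 3.** *For $y\in\mathbb S^d$ and $\lambda>0$, let*
$$E(y,\lambda)=\{x\in U:\ y\in D_x,\ \ \lambda/2\le a(x)<\lambda\}.$$
*Then $\int_{E(y,\lambda)}r(x)^{-d}\,dx\lesssim1$.*

*Proof.* Let $x,x'\in E=E(y,\lambda)$, with $r=r(x)\le r'=r(x')$. Both $D_x$ and $D_{x'}$ contain $y$, so $\operatorname{dist}(x,x')\le4r'$. Hence $B_{x'}\subset B(x,6r')$. Since $\delta\le6r'\le3<\pi$, the latter ball competes in the supremum defining $g(x)$. Thus
$$
r^\beta\lambda>g(x)\ge(6r')^\beta\,\frac{V(r')}{V(6r')}\,a(x')\gtrsim (r')^\beta\lambda .
$$
So $r'\lesssim r$. If $E$ is nonempty, all values of $r(\cdot)$ on $E$ are therefore comparable to one number $r_0$. Every point of $E$ is then within distance $Cr_0$ of $y$, so $|E|\lesssim r_0^d$. The claim follows. ∎

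**Proposition 4.** $\displaystyle\int_U\frac{a(x)}{r(x)}\,dx\lesssim\|\nabla f\|_1 .$

*Proof.* Fix $y$ with $0<f(y)<\infty$. The set of $x\in U$ with $y\in D_x$ and $f(y)>\varepsilon a(x)$ is the union of the sets
$$E_k(y)=E\bigl(y,2^{-k}f(y)/\varepsilon\bigr),\qquad k=0,1,2,\dots$$
On $E_k(y)$ we have $(a(x)/f(y))^\theta\lesssim2^{-k\theta}$. Lemma 2, Tonelli's theorem and Lemma 3 now give
$$
\int_U\frac ar\lesssim\int_{\{f>0\}}|\nabla f(y)|\sum_{k\ge0}2^{-k\theta}\int_{E_k(y)}\frac{dx}{r(x)^d}\,dy\lesssim\|\nabla f\|_1 .\qquad∎
$$

## 4. Proof of part (a)

Put
$$\omega_f(\rho)=\sup_z\int_{B(z,\rho)}|\nabla f|\le\|\nabla f\|_1.$$
We claim that for all $f\in W^{1,1}(\mathbb S^d)$, all measurable $F\subset\mathbb S^d$ and all $0<\rho\le\frac12$,
$$
\int_F|\nabla M^\delta f|^q\lesssim\omega_f(\rho)^{q-1}\|\nabla f\|_1+|F|\,\rho^{-d}\|\nabla f\|_1^q . \tag{4}
$$

Since $|\nabla|f||\le|\nabla f|$ and the case $f=0$ is trivial, we may work in the setting of Section 3. Note that $(d-\beta)(q-1)=\beta$ and $(d-\beta)q=d$. Almost everywhere on $\{r\le\rho\}$, the two bounds in (3) give
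$$
|\nabla g|^q=|\nabla g|^{q-1}|\nabla g|\lesssim\bigl(r^{\beta-d}\omega_f(\rho)\bigr)^{q-1}\,r^{\beta-1}a=\omega_f(\rho)^{q-1}\,\frac ar . \tag{5}
$$
Almost everywhere on $\{r>\rho\}$, the first bound in (3) gives $|\nabla g|^q\lesssim\rho^{-d}\|\nabla f\|_1^q$. So (4) follows from Proposition 4.

Taking $F=\mathbb S^d$ and $\rho=\frac12$, we obtain $\|\nabla M^\delta f\|_q\lesssim\|\nabla f\|_1$, uniformly in $\delta$.

It remains to let $\delta\to0$. If a ball $B$ of radius $r$ contains $x$, then
$$
r^\beta\langle|f|\rangle_B\lesssim\int_{\operatorname{dist}(x,y)\le2r}|f(y)|\operatorname{dist}(x,y)^{\beta-d}\,dy . \tag{6}
$$
The kernel is integrable, so $Mf\in L^1$. By monotone convergence, $M^\delta f\to Mf$ in $L^1$. The gradients are bounded in $L^q$ and $1<q<\infty$. Hence $Mf$ is weakly differentiable and $\nabla M^\delta f\rightharpoonup\nabla Mf$ weakly in $L^q$. Weak lower semicontinuity of the norm proves (a). ∎

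## 5. Proof of part (b)

Let $f_j\to f$ in $W^{1,1}$. We first check that $|f_j|\to|f|$ in $W^{1,1}$. By the chain rule,
$$
\bigl|\nabla|f_j|-\nabla|f|\bigr|\le|\nabla f_j-\nabla f|+|\operatorname{sgn}f_j-\operatorname{sgn}f|\,|\nabla f| .
$$
Along any subsequence on which $f_j\to f$ a.e., the last term tends to $0$ in $L^1$ by dominated convergence, because $\nabla f=0$ a.e. on $\{f=0\}$. This proves the assertion, so we may assume $f_j,f\ge0$.

**Step 1: for fixed $\delta$, $\nabla M^\delta f_j\to\nabla M^\delta f$ in $L^q$.**

Take a point $x$ at which $M^\delta f$ and all $M^\delta f_j$ are differentiable. Let $B(z_j,r_j)$ be optimal for $f_j$ at $x$. Every subsequence has a further subsequence along which $(z_j,r_j)$ converges to some $(z,r)$. The averages of $f_j$ converge to those of $f$ uniformly over balls of radius at least $\delta$. Therefore $B(z,r)$ is optimal for $f$ at $x$.

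Formula (2) holds for every optimal ball, and $\nabla f_j\to\nabla f$ in $L^1$. So $\nabla M^\delta f_j(x)\to\nabla M^\delta f(x)$ along the further subsequence, and hence along the whole sequence. By (3), these gradients are bounded by $C\delta^{\beta-d}\sup_j\|\nabla f_j\|_1$. Bounded convergence completes the step.

**Step 2: as $\delta\to0$, $\nabla M^\delta h\to\nabla Mh$ in $L^q$, uniformly over $h\in\{f,f_1,f_2,\dots\}$.**

We may assume $h\ne0$. Let $F=\{Mh>M^\delta h\}$. At each $x\in F$, some admissible ball of radius less than $\delta$ gives a larger value than the whole sphere does. By (6),
$$
\|h\|_1\lesssim\int_{B(x,2\delta)}h(y)\operatorname{dist}(x,y)^{\beta-d}\,dy\qquad(x\in F).
$$
Integrating over $F$ gives $|F|\,\|h\|_1\lesssim\delta^\beta\|h\|_1$, so $|F|\lesssim\delta^\beta$.

For $\delta'<\delta$, the functions $M^{\delta'}h$ and $M^\delta h$ agree outside $F$, so their gradients agree almost everywhere there. Apply (4) to both functions on $F$, and let $\delta'\to0$ using weak lower semicontinuity. This gives
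$$
\|\nabla Mh-\nabla M^\delta h\|_q^q\lesssim\omega_h(\rho)^{q-1}\|\nabla h\|_1+\delta^\beta\rho^{-d}\|\nabla h\|_1^q .
$$
The sequence $(\nabla f_j)$ converges in $L^1$, so it is bounded and uniformly integrable. Thus $\omega_h(\rho)\to0$ as $\rho\to0$, uniformly in $h$. Choosing first $\rho$ and then $\delta$ small completes the step.

Steps 1 and 2 and the triangle inequality give $\nabla Mf_j\to\nabla Mf$ in $L^q$. ∎

## 6. The Euclidean case

The same argument recovers the $W^{1,1}$ theorem of [12] and the continuity theorem of [1].

**Corollary.** *The Theorem holds on $\mathbb R^d$, with all radii $r>0$ allowed.*

*Proof.* Let $f\ge0$ be nonzero, and let $M^\delta$ use radii in $[\delta,\infty)$. Since $r^\beta\langle f\rangle_B\lesssim r^{\beta-d}\|f\|_1$, optimal balls exist and their radii are locally bounded. Lemma 1 holds with $R_ty=y+tv$ and with $v$ in place of $Ay$. Inequality (1) holds for all radii, so Section 3 applies with $U=\mathbb R^d$.

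Now (5) holds almost everywhere with $\|\nabla f\|_1$ in place of $\omega_f(\rho)$, and (6) shows that $Mf\in L^1_{\rm loc}$. Part (a) follows as before.

For (b) we add a tail bound. Let $|x|>R$. If $r(x)\le R/4$, then $B_x\subset\{|y|>R/2\}$, and we use the first bound in (3). If $r(x)>R/4$, the second bound in (3) gives $|\nabla g|\lesssim r^{\beta-d}\|f\|_1/R$. Insert these estimates for the factor $|\nabla g|^{q-1}$ in (5). Proposition 4 then yields
$$
\int_{|x|>R}|\nabla M^\delta f|^q\lesssim\Bigl(\int_{|y|>R/2}|\nabla f|+\frac{\|f\|_1}R\Bigr)^{q-1}\|\nabla f\|_1 .
$$
This bound passes to $Mf$ by weak lower semicontinuity. Its right side tends to $0$ as $R\to\infty$, uniformly along a convergent sequence $f_j\to f$ in $W^{1,1}$. So it suffices to prove convergence on each $B(0,R)$.

If $f=0$, use (a). Otherwise there is $c>0$ such that $M^\delta h\ge c$ on $B(0,R)$ for all $\delta<1$, both for $h=f$ and for $h=f_j$ with $j$ large. The optimal radii in Step 1 are then bounded. In Step 2, (6) gives $|F\cap B(0,R)|\lesssim\delta^\beta\|h\|_1/c$. Both steps therefore apply on $B(0,R)$. ∎
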